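\documentclass[pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\vp{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{One parameter governs the loss of synchrony in a disordered array of motile particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ phase oscillators on the Kuramoto-Battogtokh ring, with phase shift $\alpha$ and with random or moving positions. Simulations have shown that such disorder destroys synchrony. We prove that the effect is controlled by $\lambda=N(\pi/2-\alpha)^4$. For quenched disorder, the probability of a stable synchronous state is $\exp[-\Theta(\lambda^{-1/3})]$ at small $\lambda$ and $1-\exp[-\Theta(\lambda)]$ at large $\lambda$. In the limit of long-range coupling we obtain the exact scaling function. For slowly moving particles with mean squared displacement $(\varepsilon t)^\nu$, synchrony is lost at a time of order $\varepsilon^{-1}\lambda^{1/\nu}\exp[\Theta(\lambda)]$. This single law covers diffusive and ballistic motion, and replaces the different power laws fitted earlier for small and large populations.
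\end{abstract}
\maketitle

\section{Introduction}

A ring of identical, nonlocally coupled oscillators can split into a coherent and an incoherent domain. This chimera regime was found by Kuramoto and Battogtokh (KB)~\cite{KB} and has since been met in many systems (see the review~\cite{Omelchenko}). On the KB ring it competes with synchrony. For finitely many equidistant units, simulations indicate that synchrony wins after a long transient~\cite{WO}.

Smirnov, Bolotov, Osipov and Pikovsky~\cite{SBOP} observed that random positions can reverse this outcome. In their simulations the probability of synchrony grew with the number of units $N$ from almost zero towards one. They proposed a heuristic estimate, depending on $N^{1/2}(1-\sin\alpha)$, which fell below the data. For moving particles they fitted the transition time by power laws and needed different exponents for small and large $N$. Whether this time stays finite in very large populations was left open.

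Other studies of motile oscillators with a phase shift rely mainly on simulations. Wang et al.~\cite{Wang} found transitions between synchrony and chimeras for Brownian particles, and Li and Uchida~\cite{LiUchida} explored random exchanges of neighbors. Recently, inhomogeneous placement was shown to stabilize two-cluster chimeras~\cite{BMOS}. On the analytic side, Skardal et al.~\cite{Skardal} showed by linearization that unequal degrees, together with a phase shift, spread the locked phases. Nagpal et al.~\cite{Nagpal} proved frequency synchronization on large dense random graphs at a fixed phase shift. Bramburger et al.~\cite{BHW} proved that stable steady states of a continuum model persist on sufficiently large networks. These theorems do not say at which size synchrony disappears, how unlikely this is in a large system, or when it happens for moving units.

In this paper we answer these questions for the model of~\cite{SBOP}, with upper and lower bounds of matching order. The main step is a necessary condition for stable synchrony, which has the same scale as an elementary sufficient one. Section~\ref{sec:bm} describes the model. Section~\ref{sec:qd} treats quenched disorder, and Section~\ref{sec:mp} treats motile particles. In Section~\ref{sec:con} we discuss the results and what remains open.

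\section{Basic models}
\label{sec:bm}

The particles have positions $x_k$ on a ring of unit length. Their phases obey
\begin{equation}
\dot\vp_k=\sum_{j=1}^N A_{kj}\sin(\vp_j-\vp_k-\alpha),\qquad A_{kj}=\frac{G(x_j-x_k)}{N},
\label{eq:model}
\end{equation}
where $G$ is the periodic extension of $\kappa\cosh[\kappa(y-1/2)]/[2\sinh(\kappa/2)]$, $0\le y\le1$. This kernel is Lipschitz, lies between $g=G(1/2)>0$ and $G_0=g\cosh(\kappa/2)$, and satisfies $G''=\kappa^2[G-\delta(y)]$. Its Fourier coefficients are $\hat G_n=\kappa^2/(\kappa^2+4\pi^2n^2)$. We put
\[
\beta=\pi/2-\alpha,\qquad \lambda=N\beta^4 .
\]

Two kinds of disorder are considered.
\begin{enumerate}
\item \textbf{Quenched disorder:} The $x_k$ are fixed, independent and uniform.
\item \textbf{Motile particles:} Here $x_k=(k-1)/N+\zeta_k(\tau)$, where $\tau=\varepsilon t$ is the slow time. The $\zeta_k$ are independent, centered, continuous Gaussian processes with $\zeta_k(0)=0$ and
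\[
\EE[\zeta_k(\tau)-\zeta_k(\tau')]^2=|\tau-\tau'|^\nu,\qquad 0<\nu\le2 .
\]
The diffusive model of~\cite{SBOP} is $\nu=1$, $\varepsilon=\sigma^2$. The ballistic one is $\nu=2$, $\varepsilon=\mu$, with $\mu$ the standard deviation of the velocities. Other $\nu$ describe anomalous diffusion.
\end{enumerate}

Angular brackets denote the average over particles, and $\|v\|_1=\av{|v_k|}$. The order parameter is $R=|\av{e^{i\vp_k}}|$. Fix $R_0\in(0,1)$. A \textit{synchronous state} is a solution $\vp_k=\theta_k+\Omega t$, for frozen positions, with $R\ge R_0$ and with no eigenvalue of the Jacobian in the open right half-plane.

We assume $0<\beta\le\beta_*<\pi/2$, where
\begin{equation}
\cos(\beta_*/2)\ge R_0,\qquad R_0^2\cos\beta_*\cosh(\kappa/2)>1 .
\label{eq:range}
\end{equation}
For the values $\kappa=4$, $R_0=0.85$ of~\cite{SBOP} one can take $\beta_*=\pi/3$, which includes the value $\alpha=1.457$ used there. The second inequality is needed only when $\beta$ is not small. For any other $\kappa$ and $R_0$, the results therefore hold with a sufficiently small $\beta_*$.

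We also fix $K\ge1$ and set $R_1=\max(R_0,1-K\beta^2)$. This level will define the loss of synchrony along a trajectory. For $\alpha=1.457$ and $K=12$ it is the level $0.85$ of~\cite{SBOP}.

Positive constants $c,C$ may change from line to line. They depend on $\kappa,R_0,\beta_*,K,\nu$, but never on $N$, $\beta$ or $\varepsilon$. A subscript $\delta$ marks an additional dependence on a probability level $\delta$. Except in Section~\ref{sec:lr}, we assume that $N$ exceeds such a constant and that $\lambda\ge N^{-1/2}$, i.e.\ $\beta^2\ge N^{-3/4}$.

The disorder acts through the field
\[
H(x)=\frac1N\sum_jG(x-x_j)=\sum_n\hat G_n\rho_ne^{2\pi inx},\qquad \rho_n=\av{e^{-2\pi inx_k}} .
\]
We write $H_k=H(x_k)$, so that $\av H=\sum_n\hat G_n|\rho_n|^2$. The inhomogeneity of the field is measured by
\[
\eta=\max_x|H(x)-1|,\qquad m=\av{|H_k-\av H|} .
\]

\section{Quenched disorder}
\label{sec:qd}

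\subsection{Law for the probability of synchrony}

Let $P_s$ be the probability that the configuration has a synchronous state.

\begin{theorem}
\label{th:q}
For quenched disorder,
\begin{align}
c\,e^{-C\lambda^{-1/3}}&\le P_s\le C\,e^{-c\lambda^{-1/3}} &&\text{if } N^{-1/2}\le\lambda\le1, \label{eq:small}\\
c\,e^{-C\lambda}&\le 1-P_s\le C\,e^{-c\lambda} &&\text{if } \lambda\ge1. \label{eq:large}
\end{align}
The same bounds hold for the probability that the solution with equal initial phases converges to a synchronous state.
\end{theorem}

The crossover is thus at $N$ of order $\beta^{-4}$. This confirms the variable suggested in~\cite{SBOP}, because $N^{1/2}(1-\sin\alpha)\approx\sqrt\lambda/2$. For $\alpha=1.457$ one has $\beta^{-4}\approx6000$, which lies in the range where the crossover was observed.

We first derive deterministic conditions on $H$ and then estimate their probabilities. Existence of synchrony will always be deduced from Lemma~\ref{lem:suf}, so the last sentence of the theorem needs no separate proof.

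\subsection{A sufficient condition}

We follow the spread $D=\max_k\vp_k-\min_k\vp_k$, a standard device for such networks~\cite{DB}.

\begin{lemma}
\label{lem:suf}
Start from equal phases, with positions that may move continuously. As long as
\begin{equation}
\max_kH_k-\min_kH_k<g\,\frac{1-\cos\beta}{\cos\beta},
\label{eq:suf}
\end{equation}
we have $D<\beta$ and $R\ge\cos(\beta/2)$. For fixed positions satisfying \eqref{eq:suf}, the solution converges to a synchronous state. In particular, this applies if $\eta\le c_1\beta^2$, for a suitable constant $c_1$.
\end{lemma}

\begin{proof}
Suppose $D=\beta$. Let $k$ and $l$ carry the largest and the smallest phase, and put $y_j=\vp_k-\vp_j\in[0,\beta]$. Then
\begin{align*}
\dot\vp_k-\dot\vp_l={}&(H_l-H_k)\cos\beta-\sum_jA_{kj}[\cos(\beta-y_j)-\cos\beta]\\
&-\sum_jA_{lj}[\cos\beta-\cos(2\beta-y_j)] .
\end{align*}
Both square brackets are nonnegative. Their sum is $2\sin(\beta/2)\sin(3\beta/2-y_j)\ge1-\cos\beta$. All weights are at least $g/N$, so \eqref{eq:suf} gives $\dot\vp_k-\dot\vp_l<0$. Hence $D$ cannot reach $\beta$.

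For fixed positions the strict inequality persists at some $D=D_0<\beta$. The set $D\le D_0$ is then convex, forward invariant, and compact modulo a common phase shift. On it the Jacobian has zero row sums, and its off-diagonal entries $A_{kj}\sin(\beta+\vp_j-\vp_k)$ have a positive lower bound. The difference $v$ of two solutions therefore satisfies $\dot v_k=\sum_ja_{kj}(t)(v_j-v_k)$ with uniformly positive $a_{kj}$, and $\max v-\min v$ decays exponentially. The flow is a contraction modulo the shift. Its fixed point is a locked state, which is stable by Gershgorin's theorem.
\end{proof}

\subsection{Necessary conditions}

For arbitrary phases define
\[
q_k=\sum_jA_{kj}[1-\cos(\vp_j-\vp_k)],\qquad Q=\av q,\qquad E=\av H-Q .
\]
The bounds on $G$ give
\begin{equation}
g(1-R^2)\le Q\le G_0(1-R^2).
\label{eq:Q}
\end{equation}
By symmetry of $A$ we have $\av{\dot\vp}=-E\cos\beta$, while $\dot\vp_k\ge-H_k$. Consequently
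\begin{equation}
\dot\vp_k-\av{\dot\vp}\ge[\av H-G_0(1-R^2)]\cos\beta-H_k .
\label{eq:drift}
\end{equation}
An oscillator in a sufficiently weak field thus runs ahead of the others.

This alone does not exclude locked states with $1-R\gg\beta^2$. To exclude them we have to use stability.

\begin{lemma}
\label{lem:nec}
There is $c_0>0$ with the following property. Let $\beta\le c_0$, $\eta\le c_0$ and $N\beta^2\ge1$, and put $\Gamma=\beta\sqrt{\eta+\beta^2}$. If a synchronous state exists, then:
\begin{enumerate}
\item[(i)] $m\le C\Gamma$, and $\max_k|\theta_k|\le C\sqrt{\eta+\beta^2}$ after a common phase shift;
\item[(ii)] there is a function $S$ with Lipschitz constant at most $C\Gamma$ such that $\av{|H_k-S(x_k)|^{1/2}}\le C\beta$.
\end{enumerate}
The constants are uniform for $\kappa$ in a bounded range.
\end{lemma}

\begin{proof}
Put $z_k=e^{i\theta_k}$ and $Z_k=\sum_jA_{kj}z_j$, and choose the common phase so that $\av z=R$. Write $\bar z_kZ_k=H_k-q_k+is_k$. Then $\av s=0$, and the locking equations read
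\begin{equation}
\bar z_kZ_k=E+(\tan\beta+i)s_k .
\label{eq:lock}
\end{equation}
The Jacobian is $J_{kj}=A_{kj}\cos(\theta_j-\theta_k-\alpha)-r_k\delta_{kj}$, where
\begin{equation}
r_k=\sum_jA_{kj}\cos(\theta_j-\theta_k-\alpha)=E\sin\beta+s_k/\cos\beta .
\label{eq:r}
\end{equation}

\textit{Step 1: stability makes $s$ small.} We use the Schur decomposition as in Kahan's work on nearly Hermitian matrices~\cite{Kahan}. Let $J=U(\Delta+\Sigma)U^*$, with $U$ unitary, $\Delta$ diagonal and $\Sigma$ strictly upper triangular. The antisymmetric part of $J$ has entries at most $G_0/N$ in modulus, hence Frobenius norm at most $G_0$. The square of this norm is $\|\mathrm{Im}\,\Delta\|_F^2+\|\Sigma\|_F^2/2$.

The symmetric part of $J$ is the sum of $U(\mathrm{Re}\,\Delta)U^*$ and $U(\Sigma+\Sigma^*)U^*/2$. The first matrix is negative semidefinite. The second has squared norm $\|\Sigma\|_F^2/2\le G_0^2$. Since $J_{kk}\ge-r_k$, the negative parts $r_k^-=\max(-r_k,0)$ satisfy $\sum_k(r_k^-)^2\le G_0^2$. Thus
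\begin{equation}
\av{r^-}\le G_0N^{-1/2}.
\label{eq:rminus}
\end{equation}
By \eqref{eq:r} and $\av s=0$, we get $\|s\|_1=2\av{s^-}\le4G_0\beta$.

\textit{Step 2: all phases are close to zero.} By \eqref{eq:lock}, $\|Z-Ez\|_1\le C\beta$. Since $\av Z=\av{H_kz_k}$, this gives $R|1-E|\le\eta+C\beta$. Then $1-R\le C(\eta+\beta)$ by \eqref{eq:Q}. Moreover,
\[
|Z_k-H_k|\le G_0\|z-1\|_1\le G_0\sqrt{2(1-R)} .
\]
For small $c_0$, both $Z_k$ and $\mathrm{Re}(\bar z_kZ_k)=E+s_k\tan\beta$ are therefore close to $1$ for every $k$. So is $\cos\theta_k$, and we may take $|\theta_k|\le\pi/2$.

\textit{Step 3: the typical phase is of order $\beta$.} Because $\av{\sin\theta}=0$, we have $\mathrm{Im}\,Z_k=\sum_j(A_{kj}-g/N)\sin\theta_j$. This matrix is nonnegative, with column sums at most $1+\eta-g$. Hence
\[
E\|\sin\theta\|_1\le(1+\eta-g)\|\sin\theta\|_1+C\beta .
\]
For small $c_0$ it follows that $\|\theta\|_1\le C\beta$. In turn, $|\mathrm{Im}\,Z_k|\le C\beta$ and $|s_k|\le C(\beta+|\theta_k|)$.

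\textit{Step 4: proof of (i).} The real part of \eqref{eq:lock} is
\begin{equation}
q_k-Q=H_k-\av H-s_k\tan\beta .
\label{eq:real}
\end{equation}
Let $\theta_*=\max_k|\theta_k|$. We have $q_k\ge g(1-R\cos\theta_k)\ge c\theta_k^2$ and $Q\le C\av{\theta^2}\le C\beta\theta_*$. So \eqref{eq:real} gives $\theta_*^2\le C(\eta+\beta^2+\beta\theta_*)$, i.e.\ $\theta_*\le C\sqrt{\eta+\beta^2}$. Therefore $\av{\theta^2}\le C\Gamma$. Using \eqref{eq:real} again, $m\le2Q+C\beta^2\le C\Gamma$.

\textit{Step 5: proof of (ii).} Set $S(x)=E+N^{-1}\sum_jG(x-x_j)(1-\cos\theta_j)$. Its Lipschitz constant is at most $C\av{\theta^2}\le C\Gamma$. By \eqref{eq:lock},
\[
H_k-S(x_k)=\mathrm{Re}\,Z_k-E=(E+s_k\tan\beta)\cos\theta_k-s_k\sin\theta_k-E=O(\beta^2+\theta_k^2).
\]
Taking square roots and averaging, we obtain (ii) from Step 3.
\end{proof}

For a profile with $m$ comparable to $\eta$, part (i) says $\eta\le C\beta^2$. This is the scale of Lemma~\ref{lem:suf}.

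We call a configuration \textit{destructive} if it has no synchronous state and
\begin{equation}
\min_kH_k<[\av H-G_0(1-R_1^2)]\cos\beta .
\label{eq:destr}
\end{equation}
Note that $\av H-\min_kH_k\ge m/2$ and $1-R_1^2\le2K\beta^2$. By Lemma~\ref{lem:nec}, there is thus a constant $C_1$ such that
\begin{equation}
\beta\le c_0,\quad \eta\le c_0,\quad m>C_1\Gamma\quad\Longrightarrow\quad\text{the configuration is destructive.}
\label{eq:crit}
\end{equation}

To apply this criterion we bound $m$ from below by the first harmonic of the density. We have
\[
\av{(H_k-\av H)e^{-2\pi ix_k}}=\hat G_1\rho_1-(\av H-1)\rho_1+\sum_{n\ne0,1}\hat G_n\rho_n\rho_{1-n}.
\]
Since $\hat G_n\le C\hat G_{1-n}$, the Cauchy-Schwarz inequality yields
\begin{equation}
m\ge\hat G_1|\rho_1|-C(\av H-1).
\label{eq:m}
\end{equation}

\subsection{Large populations}

McDiarmid's inequality~\cite{McD} concerns a function of $N$ independent variables which changes by at most $G_0/N$ when one of them is changed. Such a function exceeds its mean by $y$ with probability at most $\exp(-2Ny^2/G_0^2)$. The quantity $\eta$ is of this type, and $\EE\eta\le\sum_{n\neq0}\hat G_n\EE|\rho_n|\le G_0N^{-1/2}$. Hence
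\begin{equation}
\PP(\eta>y)\le Ce^{-cNy^2}.
\label{eq:conc}
\end{equation}
With $y=c_1\beta^2$, Lemma~\ref{lem:suf} gives the upper bound in \eqref{eq:large}.

For the lower bound we exhibit a cheap density fluctuation that destroys synchrony. It will be used again for motile particles.

\begin{lemma}
\label{lem:tilt}
Let $0<\delta<1$ and $N\ge C_\delta$. There is a positive trigonometric polynomial $f$, with mean $1$ and degree at most $C$, whose amplitude $\gamma=\max|f-1|$ satisfies
\[
\gamma\le C,\qquad 1\le N\gamma^2\le C\lambda+C_\delta ,
\]
and which has the following property. Suppose that the positions are independent, with densities $f_k\ge f/2$ such that $\max_x|\av{f_k(x)}-f(x)|\le c_\delta\gamma$. Then the configuration is destructive with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
For any $f$ put $\chi=\sum_n\hat G_n|\rho_n-\hat f_n|$. Then
\[
\EE\chi\le G_0(N^{-1/2}+c_\delta\gamma),\qquad \max|H-G*f|\le\chi,\qquad
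\Big|\av H-\sum_n\hat G_n|\hat f_n|^2\Big|\le2\chi .
\]

First let $\beta\le\beta_1$, where $\beta_1$ is a small constant. Take $f=1+\gamma\cos2\pi x$ with $\gamma=M\beta^2+M_\delta N^{-1/2}$. Given a small constant $c'$, Markov's inequality gives $\chi\le c'\gamma$ with probability at least $1-\delta$, provided $M_\delta$ is large and $c_\delta$ is small. In that case $\eta\le2\gamma$, and \eqref{eq:m} gives
\[
m\ge\hat G_1\gamma/2-Cc'\gamma-C\gamma^2\ge\hat G_1\gamma/4
\]
if $c'$ and $\gamma$ are small enough. Also $\Gamma\le\gamma\sqrt{3/M}$. We choose $M$ so large that $m>C_1\Gamma$. Then we take $\beta_1$ small and $N$ large, so that $\gamma$ is as small as required, and \eqref{eq:crit} applies.

Now let $\beta>\beta_1$. Take a fixed positive trigonometric polynomial $f$ concentrated near $x=0$, so that $(G*f)(1/2)$ is close to $g$ and $\sum\hat G_n|\hat f_n|^2$ is close to $G_0$. With probability at least $1-\delta$, the quantity $\chi$ is small and some particle lies near $x=1/2$. By \eqref{eq:range} we have $g<G_0R_0^2\cos\beta$, with a margin independent of $\beta$. Therefore \eqref{eq:destr} holds even with $R_0$ in place of $R_1$, and by \eqref{eq:drift} no locked state has $R\ge R_0$. Here $N\gamma^2\le C\lambda$ because $\beta>\beta_1$.
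\end{proof}

Take $\delta=1/2$, and let $\mathcal D$ be the event that the configuration is destructive. The product $\Pi=\prod_kf(x_k)$ is the likelihood ratio of density $f$ to the uniform one. Hence
\[
\tfrac14\le[\EE(\Pi\,1_{\mathcal D})]^2\le\PP(\mathcal D)\,\EE\Pi^2\le\PP(\mathcal D)\,e^{N\gamma^2}.
\]
This proves the lower bound in \eqref{eq:large}.

\subsection{Small populations}

For $\lambda\le1$, synchrony requires an unusually flat field. The exponent in \eqref{eq:small} comes from the small-ball exponent of integrated Brownian motion~\cite{KS}. We give direct proofs, since Lemma~\ref{lem:nec} controls $H$ only at most of the particles.

Let $F$ be the empirical distribution function of the positions, and let $\Phi(x)=F(x)-x$. Integration by parts gives
\begin{equation}
H(x)-1=\int_0^1G'(x-y)\Phi(y)\,dy .
\label{eq:HPhi}
\end{equation}
By the Koml\'os-Major-Tusn\'ady theorem~\cite{KMT}, the positions can be coupled with a Brownian bridge $B(x)=W(x)-xW(1)$ so that
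\[
\PP\big(\max|N\Phi-\sqrt NB|>C\log N+y\big)\le Ce^{-cy}.
\]
With $y=N^{1/5}$ we get
\begin{equation}
\max|\Phi-N^{-1/2}B|\le CN^{-4/5}=o(\beta^2),
\label{eq:kmt}
\end{equation}
except with probability $Ce^{-cN^{1/5}}$. This exception is negligible in \eqref{eq:small}, because $\lambda^{-1/3}\le N^{1/6}$.

\textit{Lower bound.} By \eqref{eq:HPhi} and \eqref{eq:kmt}, $H-1=N^{-1/2}X+o(\beta^2)$. Here $X$ is the centered periodic Gaussian field with covariance $\sum_{n\ne0}\hat G_n^2e^{2\pi in(x-x')}$. By Lemma~\ref{lem:suf}, it suffices that $\max X-\min X\le c\sqrt\lambda$.

We use the standard dyadic argument for Gaussian small balls~\cite{LiShao}. To each dyadic interval of length $2^{-j}$, $j\ge0$, assign a coefficient: the value of $X$ at the midpoint minus the mean of its values at the ends. Its variance is
\[
\sum_{n\ne0}\hat G_n^2[1-\cos(\pi n2^{-j})]^2\le C\,2^{-3j}.
\]
Suppose that for every $j$, all coefficients of level $j$ are at most $2^{-3j_0/2-|j-j_0|/2}$ in modulus. Successive linear interpolation then gives $\max|X-X(0)|\le6\cdot2^{-3j_0/2}$. This is small enough for some $j_0$ with $2^{j_0}\le C\lambda^{-1/3}$.

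By \v{S}id\'ak's inequality~\cite{Sidak}, centered jointly Gaussian variables all lie in given symmetric intervals with probability at least the product of the individual probabilities. Minus the logarithm of the probability of our event is therefore at most
\[
C\sum_{j\le j_0}2^j(1+j_0-j)+C\sum_{j>j_0}2^je^{-c4^{j-j_0}}\le C\,2^{j_0}.
\]
This proves the lower bound in \eqref{eq:small}.

\textit{Upper bound.} Divide the ring into $L=\lfloor c_2\lambda^{-1/3}\rfloor$ equal cells, and each cell into five equal parts. The small constant $c_2$ is fixed below. We may assume $L\ge1$, since otherwise the bound is trivial. Call a cell $[x_0,x_0+1/L]$ \textit{bent} if
\[
\big|\sqrt L\,[W(x_0+y/L)-W(x_0)]-y\big|\le1/20\qquad\text{for all }0\le y\le1 .
\]
Cells are bent independently, with an absolute probability $p_*>0$. By \eqref{eq:conc} and by Gaussian and binomial tail bounds, \eqref{eq:kmt} and the following statements hold except with probability $Ce^{-c\lambda^{-1/3}}$, where $c$ depends on $c_2$:
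\begin{enumerate}
\item[(a)] $\eta\le L^2\beta^2$ and $|W(1)|\le L^2\sqrt\lambda$;
\item[(b)] at least $p_*L/2$ cells are bent;
\item[(c)] every part of every cell contains at least $N/(10L)$ particles.
\end{enumerate}

Suppose that a synchronous state nevertheless exists. Since $\beta\le N^{-1/4}$ and $L^2\beta^2\le N^{-5/12}$, Lemma~\ref{lem:nec} applies, with $\Gamma\le2L\beta^2$. Call particle $k$ \textit{regular} if $|H_k-S(x_k)|\le C_2\beta^2$. By (ii) and Markov's inequality, we can choose $C_2$, independently of $c_2$, so that fewer than $p_*N/20$ particles are irregular.

The function $S$ changes by $O(\beta^2)$ across a cell. So if the first, third and fifth parts of a cell each contain a regular particle, the two consecutive chords of $H$ joining these particles have slopes $O(L\beta^2)$.

On the other hand, the equation for $G$ gives $H''=\kappa^2(H-1-\Phi')$. By (a) and \eqref{eq:kmt}, within a cell
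\[
H'(x)=\text{const}-\kappa^2N^{-1/2}[W(x)-W(x_0)]+O(L\beta^2).
\]
In the variable $y$, the midpoints of the two chords are at least $3/10$ apart. In a bent cell their slopes thus differ by at least
\[
\tfrac15\kappa^2(NL)^{-1/2}-CL\beta^2\ge\big(\tfrac15\kappa^2c_2^{-3/2}-C\big)L\beta^2 .
\]
For small $c_2$ this is incompatible with the bound on the slopes. Hence every bent cell has a part that contains only irregular particles. By (b) and (c) there are at least $p_*N/20$ irregular particles, a contradiction. This completes the proof of Theorem~\ref{th:q}. \qed

\subsection{Exact scaling function for long-range coupling}
\label{sec:lr}

When the coupling range is large, the whole crossover curve can be found. Let $V$ be the centered periodic Gaussian field with covariance $\sum_{n\ne0}(2\pi n)^{-4}e^{2\pi in(x-x')}$, and define
\[
I[V]=\int_0^1\sqrt{2[V(x)-\min V]}\;dx .
\]

\begin{theorem}
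\label{th:lr}
Let $\kappa\to0$, $\beta\to0$ and $N\beta^2\to\infty$, with $N\beta^4/\kappa^4\to\Lambda\in(0,\infty)$. Then, for all but at most countably many $\Lambda$,
\[
P_s\to\PP\big(I[V]\le\Lambda^{1/4}\big).
\]
\end{theorem}

The exact threshold is therefore not a level for the maximum of $H$, as in the estimate of~\cite{SBOP}. It is an average of the excess of $H$ over its minimum. It is analogous to Ermentrout's locking condition for globally coupled oscillators~\cite{Ermentrout}, with $H_k$ in the role of the natural frequencies.

\begin{proof}
As $\kappa\to0$, we have $G\to1$ and $\kappa^{-2}G'(y)\to y-1/2$, uniformly on $(0,1)$. By \eqref{eq:HPhi}, Donsker's theorem and Skorokhod's representation, we may assume that almost surely $\Phi\to0$ and $(H-1)/\beta^2\to h=\Lambda^{-1/2}V$, both uniformly. It suffices to show that a synchronous state eventually exists if $I[h]<1$, and eventually does not exist if $I[h]>1$.

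Put $\theta_k=\beta u_k$ with $\av u=0$. Expanding \eqref{eq:model} for bounded $u$ gives
\begin{equation}
\beta^{-2}(1+\dot\vp_k)=\tfrac12(1-u_k)^2-h(x_k)+\tfrac12\av{u^2}+o(1),\qquad r_k=\beta[1-u_k+o(1)] .
\label{eq:exp}
\end{equation}
The remainders, and their first derivatives with respect to $u$, tend to zero in the maximum norm.

Suppose that synchronous states exist along a subsequence. Since $\eta=O(\beta^2)$, their $u$ are bounded by Lemma~\ref{lem:nec}. By \eqref{eq:exp}, $(1-u_k)^2=2[h(x_k)-h_0]+o(1)$, where $h_0$ is independent of $k$. Necessarily $h_0\le\min h+o(1)$. By \eqref{eq:rminus}, $\av{r^-}=o(\beta)$, so
\[
1=\av{1-u}=\av{|1-u|}+o(1)\ge I[h]+o(1).
\]

Conversely, let $I[h]<1$. Choose $h_0<\min h$ with $\int_0^1\sqrt{2(h-h_0)}\,dx=1$, and put $w_k=\sqrt{2[h(x_k)-h_0]}$. Then $u=\av w-w$ solves the equations $\beta^{-2}(\dot\vp_k-\av{\dot\vp})=0$ up to $o(1)$. On vectors with zero mean, their linearization is $v\mapsto\av{wv}-wv$, up to $o(1)$. The inverse of this map is
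\[
y\mapsto\frac1w\Big(\frac{\av{y/w}}{\av{1/w}}-y\Big),
\]
which is bounded in the maximum norm uniformly in $N$. The contraction principle gives an exact locked state with $1-u_k=w_k+o(1)$.

For this state $\beta^{-1}J_{kj}=N^{-1}[1+u_j-u_k+o(1)]-[w_k+o(1)]\delta_{kj}$. Every complex vector $v$ with zero mean therefore satisfies
\[
\mathrm{Re}\,\av{\bar v_k(Jv)_k}\le\beta\,[o(1)-\min w]\,\av{|v|^2}.
\]
Since $J$ annihilates constants, its remaining eigenvalues are those of its compression to such vectors. They have negative real parts.
\end{proof}

\section{Loss of synchrony for motile particles}
\label{sec:mp}

The particles now start equidistantly and with equal phases. We consider two transition times, both suggested by~\cite{SBOP}.
\begin{enumerate}
\item \textbf{Time to bifurcation:} $T_b$ is the infimum of the times at which the current configuration has no synchronous state.
\item \textbf{Time to desynchronization:} $T_d$ is the infimum of the times at which, along the solution of \eqref{eq:model}, either $R<R_1$ or two phases have drifted apart by $2\pi$.
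\end{enumerate}

\begin{theorem}
\label{th:m}
Let $0<\delta<1$, $N\ge C_\delta$ and $\lambda\ge N^{-1/2}$. With probability at least $1-\delta$,
\begin{equation}
c_\delta\,\lambda^{1/\nu}e^{c\lambda}\le\varepsilon T_b\le C_\delta\,\lambda^{1/\nu}e^{C\lambda}.
\label{eq:T}
\end{equation}
For $T_d$, the lower bound holds for every $\varepsilon>0$, and the upper bound holds for all sufficiently small $\varepsilon$ (depending on $N$, $\beta$ and $\delta$).
\end{theorem}

In the proof we allow a fixed multiple of $\delta$ as the exceptional probability.

\subsection{Persistence of synchrony}

By Lemma~\ref{lem:suf}, neither transition occurs while $\eta\le c_1\beta^2$. Because the starting points are equidistant, $\EE\rho_n=0$ unless $N$ divides $n$. So $|\EE H-1|\le CN^{-2}$, and it remains to bound $\tilde H=H-\EE H$.

We use two standard facts. The first is the Marcinkiewicz-Zygmund inequality: independent centered $Y_k$ satisfy $\|\av Y\|_{L^p}\le C_pN^{-1/2}\av{\|Y_k\|_{L^p}^2}^{1/2}$ for $p\ge2$. The second is Kolmogorov's continuity theorem. Suppose that a continuous random field on the unit square has increments of $L^p$ norm at most $b_0d^{\vartheta}$ at distance $d$, with $p\vartheta>2$. Then its expected oscillation is at most $Cb_0$. We take $\vartheta=\min(1,\nu)/2$ and fix such a $p$.

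Since $G$ is Lipschitz,
\begin{equation}
\|\tilde H(x,\tau)-\tilde H(x',\tau')\|_{L^p}\le CN^{-1/2}\big(|x-x'|+|\tau-\tau'|^{\nu/2}\big).
\label{eq:inc}
\end{equation}
The expected maximum of $|\tilde H|$ over the ring and a unit interval of $\tau$ is thus at most $CN^{-1/2}$. We apply McDiarmid's inequality to this maximum, as a function of the $N$ independent paths. It shows that $\eta$ exceeds $c_1\beta^2$ in a given unit interval with probability at most $Ce^{-c\lambda}$. A union bound over $e^{c\lambda/2}$ intervals proves the lower bound in \eqref{eq:T} for $\lambda\ge\lambda_\delta$, where $\lambda_\delta$ is large.

For $\lambda\le\lambda_\delta$ we need a short-time estimate. We claim that, for $N^{-1/2}\le\xi\le1$,
\begin{equation}
\EE\max_{\tau\le\xi^{2/\nu}}\eta(\tau)\le C\xi N^{-1/2}.
\label{eq:short}
\end{equation}
We have $\tilde H(x,0)=0$, and \eqref{eq:inc} controls the time increments. By Kolmogorov's theorem in the variables $(x,\tau\xi^{-2/\nu})$, it is enough to prove
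\[
\|\tilde H(x,\tau)-\tilde H(x',\tau)\|_{L^p}\le C\xi N^{-1/2}\sqrt d,\qquad d=|x-x'| .
\]

For $d\le1/N$ this follows from \eqref{eq:inc}, because $d\le\xi\sqrt d$. Let $d>1/N$. Up to a nonrandom constant, particle $k$ contributes $N^{-1}\int_0^{\zeta_k}\psi_k(y)\,dy$ to the difference, where
\[
\psi_k(y)=G'(x'-x_k(0)-y)-G'(x-x_k(0)-y).
\]
The function $G'$ is Lipschitz apart from one jump, and the $x_k(0)$ are equidistant. Hence $\av{\psi_k(y)^2}\le Cd$ for almost every $y$. Minkowski's inequality, applied first in $L^p$ and then to the average over $k$, gives
\[
\Big\langle\Big\|\int_0^{\zeta_k}\psi_k\,dy\Big\|_{L^p}^2\Big\rangle^{1/2}\le C\sqrt d\int_{-\infty}^\infty\PP(|\zeta_1|\ge|y|)^{1/p}\,dy\le C\xi\sqrt d .
\]
This proves \eqref{eq:short}.

Now take $\xi=\sqrt\lambda/M$, with $M$ large depending on $\delta$. The right side of \eqref{eq:short} is then $C\beta^2/M$. Markov's inequality gives the lower bound in \eqref{eq:T} for $\lambda\le\lambda_\delta$.

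\subsection{Arrival at a destructive configuration}

\textit{Small $\lambda$.} Let $\xi=M\sqrt\lambda\le1$, and consider the single moment $\tau=\xi^{2/\nu}$. Then $\EE\eta\le CM\beta^2$ by \eqref{eq:short}, and
\[
\EE(\av H-1)=\sum_{n\ne0}\hat G_n\EE|\rho_n|^2\le C/N=o(\beta^2).
\]
The real or the imaginary part of $\rho_1$ has variance at least $(1-e^{-4\pi^2\xi^2})/(2N)\ge c\xi^2/N$. The centered variables $e^{-2\pi ix_k}-\EE e^{-2\pi ix_k}$ have third absolute moments at most $C\xi^3$. By the Berry-Esseen theorem, that part is within $CN^{-1/2}$ of a Gaussian in distribution function. So $|\rho_1|\ge c_\delta M\beta^2$ with probability at least $1-\delta$.

By Markov's inequality and \eqref{eq:m}, with probability at least $1-3\delta$ we have
\[
m\ge c_\delta M\beta^2,\qquad \Gamma\le C_\delta\sqrt M\,\beta^2,\qquad \eta\le C_\delta N^{-1/2}.
\]
For a large $M=M_\delta$, the configuration is destructive by \eqref{eq:crit}. This happens at $\tau=(M^2\lambda)^{1/\nu}$, as required.

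\textit{All other $\lambda$.} Let $\lambda\ge M_\delta^{-2}$. Ballistic motion has no Markov property in the positions, so we use a second-moment argument. Take $f$ and $\gamma$ from Lemma~\ref{lem:tilt}, and put $\ell=N\gamma^2$. Consider the moments $\tau_i=i\tau_1$, $1\le i\le n_*$, and write $\omega=\exp(-2\pi^2\tau_1^\nu)$. Let $\Pi_i=\prod_kf(x_k(\tau_i))$, and let $\mathcal D_i$ be the event that the configuration at $\tau_i$ is destructive.

For small $\omega$, the density $\pi_k$ of $x_k(\tau_i)$ satisfies $|\pi_k-1|\le C\omega$ and $|\av{\pi_k}-1|\le C\omega^{N^2}$, as its Fourier series shows. Thus $e_k=\EE f(x_k(\tau_i))-1$ obeys $|e_k|\le C\gamma\omega$. Also $\sum_ke_k=0$, because the starting points are equidistant and $\deg f<N$. Therefore
\[
\EE\Pi_i=\prod_k(1+e_k)\ge e^{-C\ell\omega^2}.
\]
Under the weight $\Pi_i/\EE\Pi_i$, the positions at $\tau_i$ are independent, with densities $f\pi_k/(1+e_k)$. The average of these densities is within $C\gamma\omega$ of $f$. For $\omega\le c_\delta$, Lemma~\ref{lem:tilt} gives
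\[
\EE(\Pi_i1_{\mathcal D_i})\ge(1-\delta)e^{-C\ell\omega^2}.
\]

For the second moments we use independence of the particles and the inequality of arithmetic and geometric means:
\[
\EE(\Pi_i\Pi_j)\le\big\langle\EE f(x_k(\tau_i))f(x_k(\tau_j))\big\rangle^N
=\Big(\sum_n|\hat f_n|^2e^{-2\pi^2n^2|\tau_i-\tau_j|^\nu}\Big)^N .
\]
In the last step, averaging over the starting points keeps only opposite harmonics, because $N>2\deg f$. The right side is at most $e^{\ell\omega}$ for $i\ne j$, and at most $e^\ell$ for $i=j$. The Cauchy-Schwarz inequality for $\sum_i\Pi_i1_{\mathcal D_i}$ now yields
\[
\PP\Big(\bigcup_i\mathcal D_i\Big)\ge\frac{(1-\delta)^2e^{-C\ell\omega^2}}{e^{\ell\omega}+e^\ell/n_*}.
\]
Choose $\omega=c_\delta/(1+\ell)$ and $n_*=\lceil e^\ell/\delta\rceil$. This probability is then at least $1-4\delta$, and $n_*\tau_1\le C_\delta e^{C\lambda}$. The upper bound for $T_b$ follows.

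\textit{The time $T_d$.} Suppose that the configuration is destructive at slow time $\tau$. Inequality \eqref{eq:destr} is strict and the paths are continuous. So it holds, for one and the same particle $k$ and with a positive margin, on a short interval after $\tau$. By \eqref{eq:drift}, as long as $R\ge R_1$, this particle gains on the mean phase an amount of order at least $1/\varepsilon$ during the interval. Before $T_d$ it cannot gain more than $4\pi$. Hence $\limsup_{\varepsilon\to0}\varepsilon T_d\le\tau$ for each realization of the paths. After enlarging $C_\delta$, this completes the proof of Theorem~\ref{th:m}. \qed

\subsection{Scaling of the transition time}

For $\lambda\le1$, Theorem~\ref{th:m} gives the typical times, up to constant factors:
\[
T\asymp\frac{N\beta^4}{\sigma^2}\quad\text{(diffusive)},\qquad
T\asymp\frac{N^{1/2}\beta^2}{\mu}\quad\text{(ballistic)}.
\]
In~\cite{SBOP} the mean time was fitted in the form $N^a\mathcal F(v/N^b)$, with $v=\sigma$ or $\mu$. For typical times and slow motion, our two laws require $a+2b=1$ and $a+b=1/2$, respectively. The only common solution is $a=0$, $b=1/2$. The exponents fitted there for small populations, $a=0.15$ and $b=0.45$, give $1.05$ and $0.6$ for these two combinations.

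For $\lambda\gg1$ the time grows exponentially with $N$. No choice of $a$ and $b$ can then describe the slow limit. This is consistent with the larger exponents and the poorer collapse reported for $N\ge2048$.

Finiteness of $T_b$ does not require large $N$. Let $\kappa=4$, $\alpha=1.457$ and $R_0=0.85$. Place $N-1$ particles at one point and the last one opposite to them. Then
\[
\min_kH_k=g+\frac{G_0-g}{N},\qquad \av H=G_0-\frac{2(N-1)(G_0-g)}{N^2},
\]
with $g\approx0.551$ and $G_0\approx2.075$. For every $N\ge5$, inequality \eqref{eq:destr} holds with $R_0$ in place of $R_1$. By \eqref{eq:drift}, a whole neighborhood of this configuration has no synchronous state. Brownian motion on the torus visits this neighborhood almost surely. So does ballistic motion, by Kronecker's theorem, since the velocities are almost surely rationally independent. Thus $T_b<\infty$ almost surely for all $N\ge5$.

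\section{Conclusion}
\label{sec:con}

We have shown that the response of the synchronous KB state to position disorder is governed by $\lambda=N(\pi/2-\alpha)^4$. Stable locking can absorb only variations of the field of order $\beta^2$, while random positions produce variations of order $N^{-1/2}$. Below the crossover, a stable synchronous state exists only with a stretched-exponentially small probability. Typically, then, there is no such state onto which a chimera could collapse. Above the crossover, synchrony is typical, but slow motion still destroys it after an exponentially long time.

Several questions remain open. The constants in Theorems~\ref{th:q} and~\ref{th:m} are not determined, so the comparison with the simulations of~\cite{SBOP} concerns scales and exponents only. The exact scaling function has been found only for $\kappa\to0$. The upper bound on $T_d$ is restricted to slow motion. Finally, we have proved that synchrony is lost, but not that the regime which follows is a chimera. That identification still rests on simulations.

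\end{document}
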